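# Filtered derived categories of curved deformations over arbitrary bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehmann and Lowen attached to a curved deformation of a dg algebra $A$ over $k[t]/(t^{n+1})$ a compactly generated category glued from $n+1$ copies of $D(A)$. They asked what happens over other artinian rings and for general filtrations. We extend their theorem to filtered curved dg rings, with no base ring and no flatness hypothesis. In particular it holds over every artinian local ring. We also extend their results on smoothness and on the semiderived category. Finally, we prove the co-contra correspondence they expected over $k[[t]]$, and show that it fails in two or more variables.

## 1. Introduction

### Previous results

Let $B$ be a curved dg (cdg) deformation of a dg algebra $A$ over $R_n=k[t]/(t^{n+1})$. Lehmann and Lowen define $D^n(B)$ as the homotopy category of cdg $B$-modules modulo those $M$ for which all $t^iM/t^{i+1}M$ are acyclic. Their main theorem is the following.

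> **[LL, Theorem 1.1].** $D^n(B)$ is compactly generated and has a semiorthogonal decomposition into $n+1$ copies of $D(A)$.

They also show that Positselski's semiderived category [P2] embeds admissibly in $D^n(B)$, and that $D^n(B)$ is smooth if $A$ is smooth and $B$ is uncurved. Over $k[[t]]$ they treat torsion modules.

Their generators are built by dividing the curvature by $t$. At the end of their introduction they ask about general artinian bases and general filtrations. They name the $\mathfrak m$-adic quotient as the obvious proposal, but note that many arguments break down if $\mathfrak m$ is not principal.

The later work I know of has the same restriction on the base. Lehmann [Le] proves Morita invariance over $R_n$. The paper [LL2] treats first order deformations, including their smoothness, and describes more general bases as work in progress.

Without curvature, related decompositions come from Auslander's construction and its dg and $A_\infty$ versions [DR, KL, Or, RRV].

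### New results

Let $(B,d,c)$ be any cdg ring. A *filtration* of $B$ is a chain of graded two-sided ideals
$$B=J_0\supseteq J_1\supseteq\cdots,\qquad dJ_i\subseteq J_i,\qquad cJ_i+J_ic\subseteq J_{i+1}.$$
For example, take $J_i=I^i$ for any $d$-stable ideal $I$ containing $c$. For a left cdg module $M$ put $K_iM=\{m: J_im=0\}$ and
$$\operatorname{gr}^iM=J_iM/J_{i+1}M,\qquad \operatorname{gr}_iM=K_{i+1}M/K_iM .$$
These are dg modules over, respectively, the uncurved dg rings
$$A_i^{\rm ad}=B/\{b: bJ_i\subseteq J_{i+1}\},\qquad A_i^{\rm soc}=B/\{b: J_ib\subseteq J_{i+1}\}.$$

Call $M$ *adic-acyclic* if all $\operatorname{gr}^iM$ are acyclic, and *socle-acyclic* if all $\operatorname{gr}_iM$ are acyclic. Let $D^{\rm ad}(B)$ and $D^{\rm soc}(B)$ be the corresponding Verdier quotients of the homotopy category. Over $R_n$ both equal $D^n(B)$, by [LL, Proposition 3.2].

**Theorem A.** *Let $(\mathcal D,\Phi_i,A_i)$ be either $(D^{\rm soc}(B),\operatorname{gr}_i,A_i^{\rm soc})$ or $(D^{\rm ad}(B),\operatorname{gr}^i,A_i^{\rm ad})$. In the adic case assume that each $J_i$ is finitely generated as a right ideal.*

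1. *$\mathcal D$ is compactly generated by explicit finitely generated cdg modules $P_0,P_1,\dots$, where $P_i$ represents $H^0\Phi_i$. It is the derived category of an explicit uncurved dg category.*
2. *The localizing subcategories $\operatorname{Loc}(P_i)$ are semiorthogonal, and each $\Phi_i:\operatorname{Loc}(P_i)\to D(A_i)$ is an equivalence.*
3. *Suppose $J_{n+1}=0$. Let $\mathcal T_i$ consist of the $M$ with $\Phi_jM$ acyclic for all $j\ne i$. Then each $\Phi_i:\mathcal T_i\to D(A_i)$ is an equivalence, and there are semiorthogonal decompositions*
$$D^{\rm ad}(B)=\langle \mathcal T_0,\dots,\mathcal T_n\rangle,\qquad D^{\rm soc}(B)=\langle \mathcal T_n,\dots,\mathcal T_0\rangle .$$

Now let $(R,\mathfrak m,k)$ be a commutative noetherian local ring. It need not contain a field. A *curved deformation* of $A$ over $R$ is an $R$-flat cdg $R$-algebra $B$ with $c\in\mathfrak mB$ and $B/\mathfrak mB=A$. We filter it by $J_i=\mathfrak m^iB$.

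**Corollary B.** *If $\mathfrak m^n\neq0=\mathfrak m^{n+1}$, then $D^{\rm ad}(B)$ and $D^{\rm soc}(B)$ are each generated by $n+1$ compact objects, and each has a semiorthogonal decomposition into $n+1$ copies of $D(A)$. If $R$ is not artinian, each is compactly generated, and is generated by an infinite semiorthogonal sequence of copies of $D(A)$.*

So the obvious proposal of [LL] does work. The case $R=R_n$ is their theorem.

**Theorem C.** *Let $B$ be a curved deformation of $A$ over $R$.*

1. *The semiderived category $D^{\rm si}(B)$ embeds fully faithfully in $D^{\rm ad}(B)$, and the embedding has both adjoints. If $R$ is artinian, the same holds for $D^{\rm soc}(B)$.*
2. *Let $R$ be an artinian $k$-algebra with residue field $k$. Each of $D^{\rm ad}(B)$ and $D^{\rm soc}(B)$ is the derived category of a dg $k$-algebra that is smooth if and only if $A$ is smooth, and proper if and only if $A$ is proper.*

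**Theorem D.** *Let $B$ be a curved deformation of $A$ over $R$.*

1. *If $\mathfrak m$ is not principal and $H^*(A)\neq0$, then neither notion of acyclicity implies the other.*
2. *If $R$ is a discrete valuation ring with uniformizer $t$, there is an equivalence $D^{\rm ad}(B)\simeq D^{\rm soc}(B)$ sending each torsion-free $M$ to $M[1/t]/M$.*
3. *If $B=R=k[[x_1,\dots,x_r]]$ with $r\ge2$, then $D^{\rm ad}(B)$ and $D^{\rm soc}(B)$ are not equivalent as $k$-linear triangulated categories.*

One can compute $D^{\rm soc}$ with torsion modules and $D^{\rm ad}$ with contramodules (§7). Thus Corollary B and Theorem D(2) supply the contramodule category and the co-contra correspondence anticipated in [LL, §9].

### Method

The socle generators are quotients of Positselski's free cdg module [P1], and they need no division of the curvature. For $c=0$ they are the cocones of $B/J_{i+1}\to B/J_i$, and the socle part of Theorem A is then a form of Auslander's construction.

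The adic functors are tensor functors rather than Hom functors. We represent them using a curved version of the Auslander–Bridger transpose [AB]. See [AAHV] for a related duality for ordinary complexes.

## 2. Conventions and a formal lemma

A cdg ring is a $\mathbb Z$-graded ring $B$ with a degree one derivation $d$ and an element $c\in B^2$, such that $dc=0$ and $d^2=[c,-]$. "Module" means cdg module. Thus $d^2m=cm$ on left modules, $d^2x=-xc$ on right modules, and $d^2=[c,-]$ on bimodules. Finiteness conditions refer to the underlying graded module.

Both $\operatorname{Hom}_B(M,N)$ and $X\otimes_BM$ are complexes. Write $[M,N]=H^0\operatorname{Hom}_B(M,N)$ for morphisms in the homotopy category $\operatorname{Hot}(B)$. The functors $\operatorname{gr}^i$ and $\operatorname{gr}_i$ are dg functors preserving direct sums, so both acyclic classes are localizing. In a semiorthogonal decomposition, morphisms from a later factor to an earlier one vanish.

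If $Q$ is a bimodule and $X$ is a right module, then $\operatorname{Hom}_B(X,Q)$ is a left module. With the Koszul sign there is a natural chain map
$$X\otimes_BM\to \operatorname{Hom}_B\big(\operatorname{Hom}_B(X,Q),\,Q\otimes_BM\big),\qquad x\otimes m\mapsto\big(\xi\mapsto\pm\,\xi(x)\otimes m\big).\tag{2.1}$$

The free left and right modules on a generator $e$ of degree $0$ are
$$\mathbb F=Be\oplus Bf\quad(de=f,\ df=ce),\qquad \mathbb F'=eB\oplus fB\quad(de=f,\ df=-ec).$$
Closed degree zero maps out of them correspond to arbitrary degree zero elements of the target. Both are contractible, with contracting homotopy $e\mapsto0$, $f\mapsto e$.

For a small dg category $\mathcal E$, let $D(\mathcal E)$ be the derived category of covariant dg modules.

**Lemma 2.1.** *Let $\Phi:\operatorname{Hot}(B)\to D(\mathcal E)$ be exact and preserve coproducts. Suppose that for each $a\in\mathcal E$ there are a module $P_a$ and a class $u_a\in H^0(\Phi P_a)(a)$ such that:*

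* *(i) the map $[P_a,M]\to H^0(\Phi M)(a)$, $\varphi\mapsto\varphi_*u_a$, is bijective for all $M$;*
* *(ii) the morphism $\mathcal E(a,-)\to\Phi P_a$ defined by $u_a$ is an isomorphism in $D(\mathcal E)$.*

*Then $\Phi$ restricts to an equivalence $\operatorname{Loc}(P_a:a\in\mathcal E)\to D(\mathcal E)$ whose inverse is left adjoint to $\Phi$. Moreover $\operatorname{Hot}(B)/\ker\Phi\simeq D(\mathcal E)$.*

*Proof.* By (i) and (ii), the map $[P,M]\to\operatorname{Hom}(\Phi P,\Phi M)$ is bijective for $P=P_a$ and all $M$. The objects $P$ with this property form a localizing subcategory. Hence $\Phi$ is fully faithful on $\operatorname{Loc}(P_a:a\in\mathcal E)$. The image is localizing and contains the representable modules, so it is all of $D(\mathcal E)$.

The same bijection gives the adjunction. The cone of each counit lies in $\ker\Phi$, which gives the last assertion. ∎

## 3. Generators for the socle filtration

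Define
$$G_i=\mathbb F/(J_{i+1}e\oplus J_if)=(B/J_{i+1})e\oplus(B/J_i)f .$$
In $\mathbb F$ we have $d(be)=(db)e\pm bf$ and $d(bf)=(db)f\pm bce$. The submodule we divide by is therefore $d$-stable, because $J_{i+1}\subseteq J_i$ and $J_ic\subseteq J_{i+1}$.

**Lemma 3.1.**

1. *The map $\operatorname{Hom}_B(G_i,M)\to\operatorname{gr}_iM$, $\varphi\mapsto\varphi(e)$, is a quasi-isomorphism.*
2. *$\operatorname{gr}_iG_j=0$ for $i>j$, and $\operatorname{gr}_iG_i$ is the free dg $A_i^{\rm soc}$-module on the cocycle $e$.*

*Proof.* (1) A graded map $\varphi$ is an arbitrary pair $(\varphi(e),\varphi(f))\in K_{i+1}M\oplus K_iM$. We have $(d\varphi)(e)=d(\varphi(e))\pm\varphi(f)$, so evaluation is a surjective chain map to $\operatorname{gr}_iM$. Its kernel is $\operatorname{Hom}_B(\mathbb F,K_iM)$, which is contractible.

(2) The ideal $J_{j+1}$ kills $G_j$, which gives the vanishing. Also $K_{i+1}G_i=G_i$, and $K_iG_i$ consists of the elements $be+b'f$ with $J_ib\subseteq J_{i+1}$. ∎

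Symmetrically, since $cJ_i\subseteq J_{i+1}$, there are right modules
$$X_i=\mathbb F'/(eJ_{i+1}\oplus fJ_i).$$
The right-hand version of Lemma 3.1 shows that
$$\operatorname{Hom}_B(X_j,X_i)\ \text{ is acyclic for } j>i.\tag{3.1}$$
It also gives a quasi-isomorphism
$$\operatorname{End}_B(X_i)\to A_i^{\rm ad},\qquad g\mapsto b\quad\text{where } g(e)=eb+fb'.\tag{3.2}$$

## 4. Generators for the adic filtration

**Lemma 4.1.** *The map $\iota:\operatorname{gr}^iM\to X_i\otimes_BM$, $m\mapsto e\otimes m$, is a quasi-isomorphism.*

*Proof.* We have
$$X_i\otimes_BM=e\otimes (M/J_{i+1}M)\ \oplus\ f\otimes(M/J_iM),$$
and $d(e\otimes m)=f\otimes m+e\otimes dm$. The term $f\otimes m$ vanishes for $m\in J_iM$, so $\iota$ is an injective chain map. Its cokernel is $\mathbb F'\otimes_B(M/J_iM)$, which is contractible. ∎

**Proposition 4.2 (curved transpose).** *Let $X$ be a finitely presented right module over any cdg ring $B$. There are a finitely presented left module $X^\dagger$ and a class $u\in H^0(X\otimes_BX^\dagger)$ such that*
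$$\alpha_M:[X^\dagger,M]\to H^0(X\otimes_BM),\qquad\varphi\mapsto(1\otimes\varphi)u,$$
$$\beta_Y:[X,Y]\to H^0(Y\otimes_BX^\dagger),\qquad g\mapsto(g\otimes1)u$$
*are bijective for all left modules $M$ and all right modules $Y$.*

*Proof.* Choose a closed surjection $F_0\to X$, where $F_0$ is a finite sum of shifts of $\mathbb F'$. Its kernel is a finitely generated cdg submodule. So there is an exact sequence of closed maps $F_1\to F_0\to X\to0$, with $F_1$ of the same form.

Put $F_j^*=\operatorname{Hom}_B(F_j,B)$ and $T=\operatorname{coker}(F_0^*\to F_1^*)$. Each $F_j$ is finite free as a graded module, so (2.1) identifies $F_j\otimes_BM$ with $\operatorname{Hom}_B(F_j^*,M)$. We obtain an exact sequence of complexes, natural in $M$:
$$0\to\operatorname{Hom}_B(T,M)\to F_1\otimes_BM\to F_0\otimes_BM\to X\otimes_BM\to0 .$$
The two middle terms are contractible. Hence
$$H^0(X\otimes_BM)\cong H^2\operatorname{Hom}_B(T,M)=[T[-2],M].$$
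Set $X^\dagger=T[-2]$. By Yoneda's lemma this natural isomorphism is $\alpha_M$ for a unique class $u$.

For $\beta_Y$, write $(-)^\vee$ for the graded dual $\operatorname{Hom}_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. Then $Y^\vee$ is a left module, with a closed evaluation map $\operatorname{ev}:Y\otimes_BY^\vee\to\mathbb Q/\mathbb Z$. Evaluation gives isomorphisms of complexes
$$\operatorname{Hom}_B(X^\dagger,Y^\vee)\cong(Y\otimes_BX^\dagger)^\vee,\qquad X\otimes_BY^\vee\cong\operatorname{Hom}_B(X,Y)^\vee .$$
The first is adjunction. For the second, both sides are right exact in the graded module $X$ and agree on shifts of $B$, so they agree on finitely presented modules.

Passing to $H^0$ gives
$$[X^\dagger,Y^\vee]=H^0(Y\otimes_BX^\dagger)^\vee,\qquad H^0(X\otimes_BY^\vee)=[X,Y]^\vee .$$
Under these identifications $\alpha_{Y^\vee}=(\beta_Y)^\vee$, because both send $\varphi$ to the functional $g\mapsto\operatorname{ev}((g\otimes\varphi)u)$. So $(\beta_Y)^\vee$ is bijective. Since $\mathbb Q/\mathbb Z$ is an injective cogenerator, $\beta_Y$ is bijective. ∎

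Applying this to all shifts of $Y$, we see that any cocycle representing $u$ defines a quasi-isomorphism
$$\beta:\operatorname{Hom}_B(X,Y)\to Y\otimes_BX^\dagger.\tag{4.1}$$

Now assume that the $J_i$ are finitely generated right ideals. Then the $X_i$ are finitely presented, and Proposition 4.2 gives pairs $(X_i^\dagger,u_i)$. By Lemma 4.1 we can represent $u_i$ by $e\otimes w_i$, where $w_i\in\operatorname{gr}^iX_i^\dagger$ is a cocycle of degree zero.

**Lemma 4.3.**

1. *The map $[X_i^\dagger,M]\to H^0\operatorname{gr}^iM$, $\varphi\mapsto\varphi(w_i)$, is bijective.*
2. *$\operatorname{gr}^iX_j^\dagger$ is acyclic for $i<j$.*
3. *The map $A_i^{\rm ad}\to\operatorname{gr}^iX_i^\dagger$, $b\mapsto bw_i$, is a quasi-isomorphism.*

*Proof.* (1) Its composite with the bijection $H^0(\iota)$ is $\alpha_M$.

(2) By Lemma 4.1 and (4.1),
$$\operatorname{gr}^iX_j^\dagger\simeq X_i\otimes_BX_j^\dagger\simeq\operatorname{Hom}_B(X_j,X_i).$$
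Now apply (3.1).

(3) Let $g\in\operatorname{End}_B(X_i)$ with $g(e)=eb+fb'$. Since $fJ_i=0$ and $w_i$ is represented in $J_iX_i^\dagger$, we have $(g\otimes1)(e\otimes w_i)=e\otimes bw_i$. So the quasi-isomorphism $\beta$ factors as
$$\operatorname{End}_B(X_i)\longrightarrow A_i^{\rm ad}\longrightarrow\operatorname{gr}^iX_i^\dagger\overset{\iota}{\longrightarrow}X_i\otimes_BX_i^\dagger .$$
The outer arrows are quasi-isomorphisms by (3.2) and Lemma 4.1. Hence so is the middle one. ∎

## 5. Proofs of Theorem A and Corollary B

Put $P_i=G_i$ in the socle case and $P_i=X_i^\dagger$ in the adic case.

**Part (1).** By Lemmas 3.1 and 4.3, $P_i$ represents $H^0\Phi_i$ on $\operatorname{Hot}(B)$. So $P_i$ is left orthogonal to the acyclic modules, and it represents the same functor on $\mathcal D$. The $\Phi_i$ preserve coproducts and jointly detect zero objects of $\mathcal D$. Thus the $P_i$ are compact generators.

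Let $\mathcal E$ and $\mathcal E'$ be the full dg categories of modules on the objects $G_i$ and $X_i$ respectively. We apply Lemma 2.1 to two functors.

* The functor $M\mapsto\operatorname{Hom}_B(-,M)|_{\mathcal E}$ preserves coproducts because the $G_i$ are finitely generated. The classes $\mathrm{id}_{G_i}$ satisfy (i) and (ii).
* For the functor $M\mapsto(-\otimes_BM)|_{\mathcal E'}$, the classes $u_i$ satisfy (i) and (ii) by Proposition 4.2 and (4.1).

By Lemmas 3.1 and 4.1, the kernels of these functors are the two acyclic classes. Therefore
$$D^{\rm soc}(B)\simeq D(\mathcal E^{\rm op}),\qquad D^{\rm ad}(B)\simeq D(\mathcal E').\tag{5.1}$$

**Part (2).** Lemmas 3.1 and 4.3 also verify the hypotheses of Lemma 2.1 for $\Phi_i:\operatorname{Hot}(B)\to D(A_i)$, with the class $e$ or $w_i$. The subcategory $\operatorname{Loc}(P_i)$ is left orthogonal to the acyclic modules, so the conclusion passes to $\mathcal D$. That is, $\Phi_i:\mathcal D\to D(A_i)$ has a fully faithful left adjoint $L_i$ with image $\operatorname{Loc}(P_i)$.

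We have $\Phi_iP_j=0$ for $i>j$ in the socle case, and for $i<j$ in the adic case. For those pairs $\Phi_iL_j=0$, so $\operatorname{Hom}(\operatorname{Loc}(P_i),\operatorname{Loc}(P_j))=0$.

**Part (3).** Now $\Phi_i=0$ for $i>n$. In the socle case reverse the indices $0,\dots,n$, so that in both cases $\Phi_iL_j=0$ for $i<j$. Put
$$\mathcal D_{\ge i}=\bigcap_{j<i}\ker\Phi_j,\qquad \mathcal D_{<i}=\bigcap_{j\ge i}\ker\Phi_j .$$
Then $\mathcal T_i=\mathcal D_{\ge i}\cap\mathcal D_{<i+1}$.

Replacing $M$ by the cone of the counit $L_j\Phi_jM\to M$ kills $\Phi_jM$ and leaves $\Phi_lM$ unchanged for $l<j$. Do this successively for $j=i,\dots,n$. The octahedral axiom gives a triangle
$$M_{\ge i}\to M\to M_{<i}\to,\qquad M_{\ge i}\in\operatorname{Loc}(P_i,\dots,P_n)\subseteq\mathcal D_{\ge i},\quad M_{<i}\in\mathcal D_{<i}.$$
If $M\in\mathcal D_{\ge i}$, then $M_{<i}\in\mathcal D_{\ge i}\cap\mathcal D_{<i}=0$. So $\mathcal D_{\ge i}=\operatorname{Loc}(P_i,\dots,P_n)$, and hence $\operatorname{Hom}(\mathcal D_{\ge i},\mathcal D_{<i})=0$.

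For $M\in\mathcal D_{\ge i}$, the object $M_{<i+1}$ lies in $\mathcal T_i$. Therefore $\mathcal D_{\ge i}=\langle\mathcal T_i,\mathcal D_{\ge i+1}\rangle$, and the decomposition follows by induction.

Finally, $N\mapsto(L_iN)_{<i+1}$ is left adjoint to $\Phi_i|_{\mathcal T_i}$. The unit is invertible because $\Phi_i$ kills $\mathcal D_{\ge i+1}$. The functor $\Phi_i|_{\mathcal T_i}$ is conservative, so the counit is invertible too. ∎

**Proof of Corollary B.** The ideals $\mathfrak m^iB$ are finitely generated. By flatness, $J_i/J_{i+1}\cong A\otimes_k\mathfrak m^i/\mathfrak m^{i+1}$ as a graded bimodule. If $\mathfrak m^i\ne0$, its left and right annihilators are both $\mathfrak mB$. Thus $A_i^{\rm ad}=A_i^{\rm soc}=A$, and Theorem A applies. ∎

**Remarks.**

(a) The same proof works when $R$ is a finite-dimensional graded-commutative dg algebra with nilpotent augmentation ideal, and $B$ is free as a graded $R$-module.

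(b) Theorem A also covers the non-flat bundles mentioned in [LL]. Let $V$ be a vector bundle with any connection on a compact $n$-manifold. Take $B=\Omega^\bullet(\operatorname{End}V)$ and $J_i=\Omega^{\ge i}(\operatorname{End}V)$. Both categories are glued from $n+1$ copies of $D(\Omega^0(\operatorname{End}V))$.

(c) The finiteness hypothesis in the adic case cannot simply be dropped. Let $B=\mathbb Z\oplus\mathbb Q/\mathbb Z$ be the square-zero extension, with $J_1=\mathbb Q/\mathbb Z$ and $J_2=0$. Then $A_1^{\rm ad}=\mathbb Z$, but $\operatorname{gr}^1M$ is always torsion.

## 6. Smoothness and properness: proof of Theorem C(2)

A dg algebra over $k$ is *smooth* if its diagonal bimodule is perfect, and *proper* if its total cohomology is finite-dimensional. We use [LS, Theorem 3.24]: a triangular matrix dg algebra with two diagonal blocks is smooth if and only if both blocks are smooth and the off-diagonal bimodule is perfect.

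**Lemma 6.1.** *For a curved deformation, each $\operatorname{gr}_iG_j$ is a perfect $A$-module.*

*Proof.* Put $U=\operatorname{gr}_i(R/\mathfrak m^{j+1})$ and $V=\operatorname{gr}_i(R/\mathfrak m^j)$. These are finite-dimensional vector spaces. Let $p:U\to V$ be induced by the projection.

Since $B$ is flat and the $\mathfrak m^l$ are finitely generated, $K_l(B\otimes_R-)=B\otimes_RK_l(-)$. Hence
$$\operatorname{gr}_iG_j=(A\otimes U)e\oplus(A\otimes V)f.\tag{6.1}$$
For $u\in U$ we have $d(ue)=p(u)f$, and therefore $d(p(u)f)=0$. For $v\in V$ we have $d(vf)\in(A\otimes U)e$. So
$$0\subseteq(A\otimes pU)f\subseteq(A\otimes U)e\oplus(A\otimes pU)f\subseteq\operatorname{gr}_iG_j$$
is a filtration by dg submodules whose quotients are finite sums of shifts of $A$. ∎

Let $\mathfrak m^n\neq0=\mathfrak m^{n+1}$. For $i>n$ the module $G_i=\mathbb F$ is contractible. So (5.1) gives $D^{\rm soc}(B)\simeq D(E^{\rm op})$, where $E=\operatorname{End}_B(G_0\oplus\dots\oplus G_n)$. Put
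$$E_{\ge i}=\bigoplus_{i\le a\le b\le n}\operatorname{Hom}_B(G_a,G_b).$$
By Lemma 3.1, the inclusion $E_{\ge0}\subseteq E$ is a quasi-isomorphism. By the same lemma, the dg functor $\operatorname{gr}_i$ induces compatible quasi-isomorphisms
$$\operatorname{End}_B(G_i)\to\operatorname{End}_A(A)=A^{\rm op},\qquad\operatorname{Hom}_B(G_i,G_j)\to\operatorname{Hom}_A(A,\operatorname{gr}_iG_j).$$
By Lemma 6.1, $\operatorname{Hom}_B(G_i,G_j)$ is therefore perfect over $\operatorname{End}_B(G_i)$. It follows that $E$ is proper exactly when $A$ is.

The algebra $E_{\ge i}$ is triangular. Its diagonal blocks are $\operatorname{End}_B(G_i)$ and $C=E_{\ge i+1}$, and its off-diagonal bimodule is $N=\bigoplus_{j>i}\operatorname{Hom}_B(G_i,G_j)$. If $E$ is smooth, the criterion for $i=0$ shows that $A$ is smooth.

Conversely, let $A$ be smooth. Then $E_{\ge n}$ is smooth, and we argue by descending induction. If $C$ is smooth, then $N=C\otimes^{\mathbf L}_CN$ lies in the thick subcategory of bimodules generated by $C\otimes_kN$. That bimodule is perfect, because $N$ is perfect over $\operatorname{End}_B(G_i)$. So $E_{\ge i}$ is smooth.

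For $D^{\rm ad}(B)$, use (5.1) and apply the same argument to the right modules $X_i$. ∎

## 7. The semiderived category: proof of Theorem C(1)

Let $B$ be a curved deformation over $R$. "Complete" means $\mathfrak m$-adically complete and separated in each degree, and $\widehat M$ is the degreewise completion. We use two standard facts [St, Tags 05GG, 0AGW]. First, $\widehat M$ is complete and $\widehat M/\mathfrak m^i\widehat M=M/\mathfrak m^iM$. Second, $\widehat M$ is flat if $M$ is.

The natural map $M\to\widehat M$ is thus an isomorphism on all $\operatorname{gr}^i$. So $D^{\rm ad}(B)$ does not change if we restrict to complete modules, or to the larger class of contramodules. Likewise $\bigcup_iK_iM\to M$ is an isomorphism on all $\operatorname{gr}_i$, so $D^{\rm soc}(B)$ can be computed with torsion modules. For $R=k[[t]]$ it is the category of [LL, §9].

Define $D^{\rm si}(B)$ as the homotopy category of $R$-flat modules $F$, modulo those with $F/\mathfrak mF$ acyclic. Here too we may restrict to complete modules. When $R$ and $B$ are complete, this is the semiderived category of [P2], because complete flat $R$-modules are the free contramodules.

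Let $\mathcal D$ be $D^{\rm ad}(B)$, or $D^{\rm soc}(B)$ with $R$ artinian. For flat $F$ we have
$$\operatorname{gr}^iF=\operatorname{gr}^iR\otimes_kF/\mathfrak mF,\qquad \operatorname{gr}_iF=\operatorname{gr}_iR\otimes_kF/\mathfrak mF.$$
So the inclusion induces a functor $D^{\rm si}(B)\to\mathcal D$. The resolutions below follow the strategy of [P2]; compare also [Le].

**Step 1: resolutions.** Call a module $S$ *good* if two conditions hold: its underlying graded module is $B\otimes_RV$ with $V$ flat, and $S/\mathfrak mS$ is homotopy projective over $A$. We claim that every flat $F$ is isomorphic in $D^{\rm si}(B)$ to a good module.

We use a curved form of Drinfeld's construction [Dr]. Freely adjoin to the $R$-algebra $B$ an element $\varepsilon$ of degree $-1$. This gives $C=\bigoplus_{p\ge0}B(\varepsilon B)^p$. Extend $d$ by $d\varepsilon=1+\varepsilon c\varepsilon$. Then
$$d^2\varepsilon=(1+\varepsilon c\varepsilon)c\varepsilon-\varepsilon c(1+\varepsilon c\varepsilon)=[c,\varepsilon],$$
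so $C$ is a cdg ring with curvature $c$.

The inclusion $F\to C\otimes_BF$ is split as a map of graded $B$-modules. It gives a triangle $S\to F\to C\otimes_BF\to S[1]$, where $S[1]=\bigoplus_{p\ge1}(B\varepsilon)^pF$ has the required graded form.

Modulo $\mathfrak m$ we have $d\varepsilon=1$, so multiplication by $\varepsilon$ contracts the reduction of $C\otimes_BF$. The number of $\varepsilon$'s defines an exhaustive increasing graded-split filtration of $S/\mathfrak mS$. Its quotients have the form $A\otimes_k(\text{complex})$, so $S/\mathfrak mS$ is homotopy projective. This proves the claim.

**Step 2: full faithfulness.** Let $S$ be good. Lift a homogeneous basis of $V/\mathfrak mV$ to obtain a map $V_0\to V$ with $V_0$ free. By flatness it is an isomorphism modulo every $\mathfrak m^i$. For complete $N$ we therefore have $\operatorname{Hom}_B(S,N)=\operatorname{Hom}_R(V_0,N)$ as graded groups. Hence:

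$(*)$ *$\operatorname{Hom}_B(S,-)$ preserves short exact sequences of complete modules.*

If $N$ is an acyclic dg $A$-module, then $\operatorname{Hom}_B(S,N)=\operatorname{Hom}_A(S/\mathfrak mS,N)$ is acyclic. By $(*)$, the same holds for finite extensions of such modules. These include all socle-acyclic modules when $R$ is artinian.

If $N$ is complete and adic-acyclic, then $\operatorname{Hom}_B(S,N)=\varprojlim\operatorname{Hom}_B(S,N/\mathfrak m^iN)$. This is the limit of a surjective tower of acyclic complexes, so it is acyclic.

Now let $N$ be any complete module, and let $s:N\to N'$ be a map whose cone vanishes in $\mathcal D$. After composing with $N'\to\widehat{N'}$, the cone is complete, so $[S,s]$ is bijective. The calculus of fractions gives
$$\operatorname{Hom}_{\mathcal D}(S,N)=[S,N].\tag{7.1}$$
The same argument gives $\operatorname{Hom}_{D^{\rm si}}(S,N)=[S,N]$ for complete flat $N$. Every object of $D^{\rm si}(B)$ is isomorphic to a good module, and also to a complete flat one. So the functor is fully faithful.

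**Step 3: the right adjoint.** First, the kernel $N$ of a map $F\to M$ of complete modules is complete. It is separated, being a submodule of $F$. If $x_1,\dots,x_r$ generate $\mathfrak m$, every element of $\widehat N$ is a series $\sum_\nu x^\nu n_\nu$ with $n_\nu\in N$. Its sum in $F$ lies in the closed submodule $N$. The tail $|\nu|\ge i$ can be regrouped as a finite sum of monomials of degree $i$ times series of the same kind, so it lies in $\mathfrak m^iN$. Thus $N\to\widehat N$ is onto.

Every complete $M$ is a quotient of a complete flat module, namely a completed sum of shifts of $\mathbb F$. Iterating gives an exact sequence
$$\cdots\to F_1\to F_0\to M\to0$$
with the $F_j$ complete and flat, and with complete kernels. Let $T$ be the product totalization of $F_\bullet$. It is complete and flat because $R$ is noetherian.

By $(*)$, the sequence stays exact under $\operatorname{Hom}_B(S,-)$ for good $S$. The product totalization of an exact sequence of complexes that is bounded on the right is acyclic: one constructs a primitive one component at a time, starting from the right. Hence $[S,T]\to[S,M]$ is bijective. By (7.1), the embedding has a right adjoint $\rho$, with $\rho M=T$.

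**Step 4: the left adjoint.** We use Krause's representability theorem [Kr, Theorem A] in its dual form. Let $\mathcal C$ be a triangulated category with products, and let $\mathcal W$ be a set of objects satisfying two conditions.

* If $\operatorname{Hom}(F,W)=0$ for all $W\in\mathcal W$, then $F=0$.
* The class of maps $\varphi$ such that $\operatorname{Hom}(\varphi,W)$ is surjective for all $W\in\mathcal W$ is closed under countable products.

Then every product-preserving homological functor $\mathcal C\to\mathrm{Ab}$ is representable.

Since $R$ is noetherian, products preserve flatness and commute with $\operatorname{gr}^i$ and $\operatorname{gr}_i$. So $D^{\rm si}(B)$ and $\mathcal D$ have termwise products, and the embedding preserves them.

Put $W=\rho(\operatorname{Hom}_k(A,k))$. By Step 1 and (7.1), there is a natural isomorphism
$$\operatorname{Hom}_{D^{\rm si}}(F,W)\cong\operatorname{Hom}_k(H^0(F/\mathfrak mF),k).$$
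So the shifts of $W$ satisfy the first condition. The maps in the second condition are those that are injective on $H^*(-\otimes_Rk)$, and this class is closed under products.

Therefore $F\mapsto\operatorname{Hom}_{\mathcal D}(M,F)$ is representable on $D^{\rm si}(B)$ for every $M$. This gives the left adjoint. ∎

## 8. Comparison of the two categories: proof of Theorem D

**Part (1).** Choose $x\in\mathfrak m\setminus\mathfrak m^2$, and put $G=G_1=(B/\mathfrak m^2B)e\oplus Af$. By flatness, $xG\cong A$. Let $N$ be the totalization of
$$0\to xG\to G\to G/xG\to0 .$$

Since $\mathfrak m$ is not principal, both $R/\mathfrak m^2$ and $R/(\mathfrak m^2+xR)$ have socle equal to their maximal ideal. Therefore $K_1G=\mathfrak mG\oplus Af$ and $K_1(G/xG)=K_1G/xG$. The sequence stays exact under $K_1$, and $K_i$ is the identity on it for $i\ge2$. So it stays exact under each $\operatorname{gr}_i$, and $N$ is socle-acyclic.

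Modulo $\mathfrak m$, the first map becomes zero and the second becomes an isomorphism. So $H^*(N/\mathfrak mN)$ is a shift of $H^*(A)\ne0$, and $N$ is not adic-acyclic.

For the converse, let $Y$ be the analogous right module. As the $\mathfrak m^i$ are finitely generated, we have $\operatorname{gr}^i(Y^\vee)=(\operatorname{gr}_iY)^\vee$ and $\operatorname{gr}_i(Y^\vee)=(\operatorname{gr}^iY)^\vee$. Thus $Y^\vee$ is adic-acyclic but not socle-acyclic.

**Part (2).** Let $Q$ be the bimodule $B[1/t]/B$. For a right module $X$ put $X^\star=\operatorname{Hom}_B(X,Q)$. On graded modules, $(B/t^aB)^\star=t^{-a}B/B$. The map induced by $\star$ on $\operatorname{Hom}(B/t^aB,B/t^bB)$ is the bijection
$$t^{\max(b-a,0)}B/t^bB\xrightarrow{\ t^{-b}\ }t^{-\min(a,b)}B/B .$$
So $\star$ identifies $\mathcal E'^{\,\rm op}$ with the full dg category on the modules $\Gamma_i=X_i^\star$.

Consider the functor
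$$\Psi:\operatorname{Hot}(B)\to D(\mathcal E'),\qquad\Psi(N)(X_i)=\operatorname{Hom}_B(\Gamma_i,N).$$
It preserves coproducts, as the $\Gamma_i$ are finitely generated. Lemma 2.1, with the classes $\mathrm{id}_{\Gamma_i}$, gives $\operatorname{Hot}(B)/\ker\Psi\simeq D(\mathcal E')$.

We compute $\ker\Psi$. Define $\xi,\eta\in\Gamma_i$ by $\xi(e)=t^{-i-1}$, $\eta(f)=t^{-i}$ and $\xi(f)=\eta(e)=0$. Then
$$\Gamma_i=(B/t^{i+1}B)\xi\oplus(B/t^iB)\eta,\qquad d\eta=t\xi,\quad d\xi=(c/t)\eta .$$
These are the generators used in [LL].

As a graded group, $\operatorname{Hom}_B(\Gamma_i,N)=K_{i+1}N\oplus K_iN[-1]$. For $i=0$ this is the complex $\operatorname{gr}_0N$. For $i>0$ it contains $\operatorname{Hom}_B(\Gamma_{i-1},N)$ as a subcomplex, and the quotient is a shifted cone of $t:\operatorname{gr}_iN\to\operatorname{gr}_{i-1}N$. By induction on $i$, $\ker\Psi$ is exactly the class of socle-acyclic modules. Together with (5.1), this gives
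$$D^{\rm ad}(B)\simeq D(\mathcal E')\simeq D^{\rm soc}(B).$$

Let $M$ be torsion-free, so that $Q\otimes_BM=M[1/t]/M$. For the graded module $X=B/t^aB$, the map (2.1) is the isomorphism $M/t^aM\to t^{-a}M/M$. So (2.1) is an isomorphism of $\mathcal E'$-modules
$$(-\otimes_BM)|_{\mathcal E'}\cong\Psi(M[1/t]/M).$$
Hence the equivalence sends $M$ to $M[1/t]/M$.

**Part (3).** Here $A=k$. By Theorem A and (6.1), the $G_i$ form an exceptional sequence with finite-dimensional total Hom spaces. By (4.1), so do the $X_i^\dagger$, in the opposite order. A finite exceptional sequence generates a thick triangulated subcategory. So in each case the generators span the Grothendieck group $K_0$ of compact objects.

Let $\chi$ be the Euler form on $K_0$. The following property is invariant under $k$-linear triangulated equivalences:

> (P) For every $v\in K_0$ there is $w\in K_0$ with $\chi(v,-)=\chi(-,w)$.

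Put $h_p=\dim\mathfrak m^p/\mathfrak m^{p+1}$, with $h_p=0$ for $p<0$, and put $a_p=h_p-h_{p-1}$. Then $\sum_pa_pq^p=(1-q)^{1-r}$. For $i\le j$ we have $\operatorname{gr}_i(R/\mathfrak m^{j+1})=\mathfrak m^{j-i}/\mathfrak m^{j-i+1}$. So (6.1) and Proposition 4.2 give
$$\chi(G_i,G_j)=a_{j-i},\qquad\chi(X_i^\dagger,X_j^\dagger)=\chi(X_j,X_i)=a_{i-j}.$$

In $D^{\rm soc}(R)$, we have $\chi(G_0,G_j)=a_j>0$ for all $j$, since $r\ge2$. But for each $w$, $\chi(G_j,w)=0$ for large $j$. So (P) fails.

In $D^{\rm ad}(R)$, the series $p_v(q)=\sum_j\chi(v,X_j^\dagger)q^j$ is a polynomial for each $v$. For $w=\sum_lw_l[X_l^\dagger]$ we have
$$\sum_j\chi(X_j^\dagger,w)q^j=(1-q)^{1-r}\sum_lw_lq^l .$$
Choosing $\sum_lw_lq^l=(1-q)^{r-1}p_v(q)$ shows that (P) holds. The two categories are therefore not equivalent. ∎
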